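\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\parskip=\medskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hr}{\mathrm{hr}}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rank}

\begin{document}

\title{On the Flexibility of Six-dimensional Nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ib\'a\~nez, Rudyak, Tralle and Ugarte proved that at least five
6-dimensional nilmanifolds are flexible: the dimensions $h_k$ of their
symplectically harmonic cohomology groups change along a path of
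symplectic forms. We give a short proof of this theorem in which no
cohomology group and no rank is computed. A closed symplectic 6-manifold
is flexible as soon as $[\omega]$ annihilates a class of degree 2 with
non-zero square, and two small families of Lie algebras supply five
nilmanifolds with such a class. The same argument in degree 1 gives a
sixth. The six include all five original examples.
\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 53D05, 22E25.

{\it Key words and phrases}: symplectically harmonic form, flexible
manifold, nilmanifold, Lefschetz map
\end{quote}

\section{Introduction}

Let $(M,\omega)$ be a closed connected symplectic manifold, let $H^*(M)$
be its de Rham cohomology, and let $*$ be the symplectic star operator.
Following Brylinski \cite{Br}, a form $\beta$ is {\it symplectically
harmonic} if $\beta$ and $*\beta$ are both closed. The classes of such
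$k$-forms make up a subspace $H^k_{\hr}(M,\omega)\subset H^k(M)$, and we put
$$
h_k(M,\omega)=\dim H^k_{\hr}(M,\omega).
$$
By a theorem of Mathieu \cite{Ma}, reproved by Yan \cite{Yan}, these
subspaces exhaust $H^*(M)$ exactly when the Hard Lefschetz condition holds.
In general they depend on $\omega$. This leads to a question which Yan
attributes to Khesin and McDuff.

{\bf Question:} On which closed manifolds can one change some $h_k$ by
moving $\omega$ continuously through symplectic forms?

Such manifolds are called {\it flexible} in \cite{IRTU}. Yan found
4-dimensional examples (see \cite[Section 4]{IRTU} for a repair of the
argument) and observed that none of them can be a nilmanifold. The main
theorem of Ib\'a\~nez, Rudyak, Tralle and Ugarte \cite[Theorem 5.1]{IRTU}
states that in dimension 6 at least five nilmanifolds are flexible. One of
the five is treated separately in \cite{IRTU2}. The same authors later
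computed $h_3$ and raised the number to exactly ten \cite{IRTU3}, and Ugarte
and Villacampa \cite{UV} confirmed this count while correcting some of the
tabulated values. Further nilmanifolds with varying $h_k$ were found by
Sakane and Yamada \cite{SY}.

The proof in \cite{IRTU}, like its continuation in \cite{IRTU3}, has two
stages. First, Yan's $\mathfrak{sl}(2)$-duality for harmonic forms
identifies $h_4$ and $h_5$ with ranks of Lefschetz maps. Then, for each Lie
algebra in turn, one finds bases of the cohomology by means of Nomizu's
theorem, writes down the general symplectic class, and determines the ranks
as functions of its coefficients. In the five examples this involves
matrices of order up to 9 with up to 9 parameters.

Our purpose is to prove the theorem without these calculations. To see that
a rank goes up, one need not know its value: it is enough to exhibit one
vector of the kernel that the deformation moves out of the image. For the
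Lefschetz map $H^2(M)\to H^4(M)$ of a 6-manifold, any class $a$ with
\begin{equation}\label{idea}
[\omega]\,a=0,\qquad a^2\neq 0
\end{equation}
is such a vector. We verify (\ref{idea}) on five nilmanifolds by two
calculations of a few lines each. In all five cases $\omega\wedge a$ is a
multiple of the differential of the same monomial. This already proves the
theorem as stated in \cite{IRTU}. Four of these manifolds are on the
original list and the fifth appears in \cite{IRTU3}. The remaining manifold
of the original list is covered by the same criterion in degree 1.

The proof uses only standard facts about differential forms, the identity
$*^2=\mathrm{id}$, and two classical theorems of Malcev on lattices. Two of
its ideas are borrowed. Lemma \ref{harm} is the 6-dimensional case of
\cite[Corollary 3.4]{IRTU}, which rests on \cite{Yan}; we prove it directly,
keeping Yan's device of correcting a closed form by an exact one. The linear
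algebra in Proposition \ref{jump} is a familiar argument from the theory of
spaces of matrices of bounded rank, cf.\ Flanders \cite{F}. The contribution
of this note is the resulting test for flexibility and the two families on
which it can be checked by hand.

\section{Symplectically harmonic forms}

From now on $(M,\omega)$ is a closed connected symplectic manifold of
dimension 6. If $\Pi$ is the bivector dual to $\omega$, the star operator is
defined on $k$-forms by
$\gamma\wedge *\beta=\Lambda^k\Pi(\gamma,\beta)\,\omega^3/6$, and it
satisfies $*^2=\mathrm{id}$, see \cite{Br}.

We need two pointwise formulas. For a 1-form $\theta$ and a 2-form $\al$,
\begin{equation}\label{star}
*(\omega^2\wedge\theta)=\pm2\theta,\qquad
*(\omega\wedge\al)=3f\omega-\al,
\end{equation}
where the function $f$ is defined by $\al\wedge\omega^2=f\omega^3$, and the
sign depends only on the sign convention for $\Pi$. To check them, write
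$\omega=\omega_1+\omega_2+\omega_3$ at a point, with
$\omega_i=p_i\wedge q_i$. The definition gives
$$
*\theta=\pm\tfrac12\,\omega^2\wedge\theta,\qquad
*\omega_i=\omega_j\wedge\omega_l\ \ (\{i,j,l\}=\{1,2,3\}),\qquad
*\mu=-\omega\wedge\mu,
$$
where $\mu$ is any product of two basis covectors with different indices.
Hence $\omega\wedge\omega_i=*(\omega-\omega_i)$ and
$\omega\wedge\mu=-{*\mu}$. Since $f=1/3$ for $\omega_i$ and $f=0$ for $\mu$,
this proves (\ref{star}).

The right-hand sides of (\ref{star}) determine $\theta$ and $\al$. Counting
dimensions, we see that each 5-form is uniquely $\omega^2\wedge\theta$ and
each 4-form is uniquely $\omega\wedge\al$.

\begin{lemma}\label{harm}
For $k=1,2$ we have $H^{6-k}_{\hr}(M,\omega)=[\omega]^{3-k}H^k(M)$.
\end{lemma}

\begin{proof}
By (\ref{star}), the form $\omega^2\wedge\theta$ is harmonic if and only if
$d\theta=0$. This settles $k=1$.

If $\omega\wedge\al$ is harmonic, then $\omega\wedge d\al=0$ and
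$d\al=3\,df\wedge\omega$. So $df\wedge\omega^2=0$, whence $df=0$ and
$d\al=0$. Thus $H^4_{\hr}(M,\omega)\subset[\omega]H^2(M)$.

Conversely, let $\al$ be a closed 2-form. Choose a constant $c$ such that
$(\al-c\omega)\wedge\omega^2$ has integral zero. This 6-form is then exact,
so it equals $d(\theta\wedge\omega^2)$ for some 1-form $\theta$. The closed
form $\al'=\al-d\theta$ satisfies $\al'\wedge\omega^2=c\omega^3$, and hence
$*(\omega\wedge\al')=3c\omega-\al'$ is closed. Therefore $\omega\wedge\al'$
is a harmonic representative of $[\omega][\al]$.
\end{proof}

\section{The numbers $h_4$ and $h_5$ under deformation}

\begin{proposition}\label{jump}
Let $k=1$ or $2$. Suppose that there are closed $k$-forms $a,b$ and a closed
$2$-form $x$ on $M$ such that
\par{\rm (i)} $\omega^{3-k}\wedge a$ and $\omega^{3-k}\wedge b$ are exact;
\par{\rm (ii)} $\int_M\omega^{2-k}\wedge x\wedge a\wedge b\neq0$.
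\par\noindent
Then, for all sufficiently small $t\neq0$, the form $\omega+tx$ is
symplectic and
$$
h_{6-k}(M,\omega+tx)>h_{6-k}(M,\omega).
$$
In particular, $M$ is flexible.
\end{proposition}

\begin{proof}
Since $M$ is compact, $\omega+tx$ is symplectic for small $t$. Let
$L_t:H^k(M)\to H^{6-k}(M)$ be multiplication by $[\omega+tx]^{3-k}$. By
Lemma \ref{harm}, we must show that $\rk L_t>\rk L_0$.

Choose $u_1,\ldots,u_r$ such that $L_0u_1,\ldots,L_0u_r$ is a basis of
$\im L_0$. As $L_0[a]=0$, we have
$$
\lim_{t\to0}\ t^{-1}L_t[a]=w:=(3-k)\,[\omega^{2-k}\wedge x\wedge a].
$$
The functional $[\beta]\mapsto\int_M\beta\wedge b$ vanishes on $\im L_0$ by
(i), and it does not vanish on $w$ by (ii). So $L_0u_1,\ldots,L_0u_r,w$ are
linearly independent. Independence is an open condition, and therefore
$L_tu_1,\ldots,L_tu_r,\,t^{-1}L_t[a]$ are independent for small $t\neq0$.
\end{proof}

\begin{remark}
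For $k=2$ and $b=a$, the hypothesis amounts to (\ref{idea}), because
Poincar\'e duality then provides $x$. The criteria in
\cite[Corollaries 2.11 and 2.12]{IRTU} assume instead that a class with a
Lefschetz map of larger rank is already known. This assumption is what makes
it necessary to compute ranks there.
\end{remark}

\section{Flexible nilmanifolds}

Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$, and
let $\Gamma$ be a lattice in $G$. Left invariant forms on $G$ descend to the
compact nilmanifold $\Gamma\backslash G$, where they are called {\it
homogeneous}. They form a copy of the Chevalley--Eilenberg complex
$(\Lambda^*\g^*,d)$. We use two theorems of Malcev \cite{Mal}, see also
\cite[Chapter II]{R}.
\begin{enumerate}
\item If $\g$ has rational structure constants in some basis, then $G$
contains a lattice.
\item An isomorphism between lattices in simply connected nilpotent Lie
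groups extends to an isomorphism of the groups. Hence
$\pi_1(\Gamma\backslash G)=\Gamma$ determines $\g$.
\end{enumerate}

\begin{convention}
We fix a basis $\al_1,\ldots,\al_6$ of $\g^*$, abbreviate
$\al_i\wedge\al_j\wedge\cdots$ to $\al_{ij\cdots}$, and put
$v=\al_{123456}$. As in \cite{IRTU}, a Lie algebra is specified by the list
$(d\al_1,\ldots,d\al_6)$, with $ij$ standing for $\al_{ij}$.
\end{convention}

Consider the following six structures:
$$
\begin{array}{lll}
A_\eps&=(0,\ 0,\ \eps\,12,\ 13,\ 23,\ \eps\,(15+24)),&\eps=0,1;\\[3pt]
B_{\eps\eta}&=(0,\ 0,\ 0,\ 12+\eta\,35,\ 13+\eps\,14,\ -23+\eps\,24),
&(\eps,\eta)=(0,0),(1,0),(0,1);\\[3pt]
C&=(0,\ 0,\ 0,\ 12,\ 14,\ 15+23+24).
\end{array}
$$
Each of them satisfies $d^2=0$, and so defines a Lie algebra. Indeed, for
$A_\eps$ the only cancellation needed is $d\al_{15}=-\al_{123}=-d\al_{24}$.
For $B_{\eps\eta}$ every $d^2\al_i$ is a multiple of $\eps\eta=0$. For $C$
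every monomial in the list is closed.

\begin{theorem}\label{main}
There are at least five, and in fact at least six, flexible $6$-dimensional
nilmanifolds with pairwise non-isomorphic Lie algebras and fundamental
groups.

More precisely, the six Lie algebras above are nilpotent and pairwise
non-isomorphic, and their simply connected groups contain lattices. Every
corresponding nilmanifold carries a family $\omega+tx$ of homogeneous
symplectic forms along which $h_4$ $($for $A_\eps$ and $B_{\eps\eta})$ or
$h_5$ $($for $C)$ is not constant.
\end{theorem}

We treat the two families and the algebra $C$ in three propositions. Note
that $v$ is a volume form on the nilmanifold, so a non-zero constant
multiple of $v$ has non-zero integral.

\begin{proposition}\label{A}
On a nilmanifold of type $A_\eps$, Proposition \ref{jump} applies with $k=2$
and
$$
\omega=\al_{16}+\al_{25}+\al_{34},\qquad a=b=\al_{35}-\al_{26},\qquad
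x=\al_{14}.
$$
\end{proposition}

\begin{proof}
The forms $\omega,a,x$ are closed, because
$$
d\al_{14}=d\al_{25}=0,\qquad d\al_{34}=-d\al_{16}=\eps\al_{124},\qquad
d\al_{35}=d\al_{26}=\eps\al_{125}.
$$
Moreover, $\omega^3=6v$, and
\[
\omega\wedge a=\al_{1356}-\al_{2346}=d\al_{456},\qquad
x\wedge a^2=-2v.\qedhere
\]
\end{proof}

\begin{proposition}\label{B}
On a nilmanifold of type $B_{\eps\eta}$, put
$$
\sigma=\al_{16}+\al_{25}+2\al_{34},\qquad \tau=\al_{15}-3\al_{26}.
$$
Then Proposition \ref{jump} applies with $k=2$, $\omega=\sigma+\tau$ and
$a=b=x=\sigma-\tau$.
\end{proposition}

\begin{proof}
The forms $\sigma$ and $\tau$ are closed, because $d\al_{15}=d\al_{26}=0$
and
$$
d\al_{16}=\al_{123}-\eps\al_{124},\qquad
d\al_{25}=\al_{123}+\eps\al_{124},\qquad d\al_{34}=-\al_{123}.
$$
Their squares are $\sigma^2=2\al_{1256}+4\al_{1346}+4\al_{2345}$ and
$\tau^2=6\al_{1256}$. Hence
$$
\omega\wedge a=\sigma^2-\tau^2=-4(\al_{1256}-\al_{1346}-\al_{2345})
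=-4\,d\al_{456}.
$$
(The terms with $\eps$ or $\eta$ do not contribute to $d\al_{456}$, since
each of them produces a repeated factor.) Finally,
$\sigma^3=\sigma\wedge\tau^2=12v$ and $\sigma^2\wedge\tau=\tau^3=0$, so
$(\sigma\pm\tau)^3=48v$. Thus $\omega$ is symplectic and
$x\wedge a\wedge b=48v$.
\end{proof}

These two propositions give five flexible nilmanifolds. The next one is
needed only to complete the list of \cite{IRTU}, from which we take its
forms $\omega$ and $x$; see also \cite[Proposition 4.5]{IRTU2}.

\begin{proposition}\label{C}
On a nilmanifold of type $C$, Proposition \ref{jump} applies with $k=1$ and
$$
\omega=\al_{16}+\al_{25}-\al_{34},\qquad a=\al_2,\quad b=\al_3,\qquad
x=\al_{26}-\al_{45}.
$$
\end{proposition}

\begin{proof}
The forms $\omega$ and $x$ are closed, because
$$
d\al_{16}=-\al_{123}-\al_{124},\quad d\al_{25}=\al_{124},\quad
d\al_{34}=-\al_{123},\quad d\al_{26}=d\al_{45}=\al_{125}.
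$$
We have $\omega^2=2(\al_{1256}-\al_{1346}-\al_{2345})$ and $\omega^3=-6v$.
Furthermore,
$$
\omega^2\wedge\al_2=2\al_{12346}=2\,d\al_{2356},\qquad
\omega^2\wedge\al_3=2\al_{12356}=-2\,d\al_{3456},
$$
and $\omega\wedge x\wedge\al_{23}=-v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define subspaces of $\g^*$ by $V_0=0$ and
$V_{j+1}=\{\al\mid d\al\in\Lambda^2V_j\}$. They are the annihilators of the
terms of the lower central series. Their dimensions can be read off from the
structure equations and are listed in the second column of the table below.
Each sequence reaches 6, so the algebras are nilpotent. The six sequences
are different, so the algebras are pairwise non-isomorphic. By Malcev's
theorems, lattices exist, and nilmanifolds from different rows have
non-isomorphic fundamental groups. Propositions \ref{A}, \ref{B} and \ref{C}
provide the required families of symplectic forms.
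\end{proof}

\begin{center}
{\bf Six flexible nilmanifolds}

\medskip
{\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|l|l|l|}\hline
&$\dim V_1,\dim V_2,\ldots$&Type in \cite{IRTU}&Basis realizing this type\\\hline
$A_0$&$4,6$&$(0,0,0,0,12,13)$&$\al_3,\ \al_1,\ \al_2,\ \al_6,\ -\al_4,\ -\al_5$\\\hline
$A_1$&$2,3,5,6$&$(0,0,12,13,23,14-25)$&$\al_1+\al_2,\ \al_1-\al_2,\ -2\al_3,$\\
&&&$-2(\al_4+\al_5),\ -2(\al_4-\al_5),\ -4\al_6$\\\hline
$B_{00}$&$3,6$&$(0,0,0,12,13,23)$&$\al_1,\ \al_2,\ \al_3,\ \al_4,\ \al_5,\ -\al_6$\\\hline
$B_{10}$&$3,4,6$&$(0,0,0,12,13+14,24)$&$\al_1,\ \al_2,\ 2\al_3,\ \al_4-\al_3,\ \al_5,\ \al_6$\\\hline
$B_{01}$&$3,5,6$&$(0,0,0,12,13,14+23)$&$\al_3,\ -\al_1,\ -\al_2,\ \al_5,\ -\al_6,\ \al_4$\\\hline
$C$&$3,4,5,6$&$(0,0,0,12,14,15+23+24)$&$\al_1,\ \al_2,\ \al_3,\ \al_4,\ \al_5,\ \al_6$\\\hline
\end{tabular}}
\end{center}

\begin{remark}
The last two columns of the table play no role in the proof. They show that
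the five examples of \cite{IRTU} are $A_0$, $A_1$, $B_{00}$, $B_{10}$ and
$C$. For $B_{01}$, the table in the arXiv version of \cite{IRTU} records
only the value $h_4=3$; the later table in \cite{IRTU3} has $h_4=3,4$, in
agreement with Proposition \ref{B}.
\end{remark}

\begin{remark}
According to \cite{IRTU3}, our six types are all the types on which $h_4$ or
$h_5$ varies, while on the other four flexible types only $h_3$ varies. The
argument above does not treat those four. Nor does it determine the values
of $h_k$, for which we refer to \cite{IRTU3,UV}.
\end{remark}

\end{document}
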